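# The sharp reverse Hölder condition for Schrödinger boundary value problems above a Lipschitz graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $-\operatorname{div}(A\nabla)+V$ above a Lipschitz graph in $\mathbb R^d$, $d\ge3$. Let $A$ be real, symmetric, independent of the vertical variable, and merely bounded measurable. We prove that the $L^p$ regularity and Neumann problems are uniquely solvable for $1<p<2+\varepsilon$ whenever $V$ belongs to the reverse Hölder class $B_{3/2}$. The exponent $3/2$ is optimal in every dimension. Earlier results required $V\in B_\infty$ with Dini continuous $A$, or $V\in B_d$ with $A=I$. More generally, we find the exact restriction on $p$ imposed by each class $B_q$, $q>1$, for these problems and for $W^{1,p}$ estimates.

## 1. Introduction

Let $d\ge3$, $n=d-1$, and $\Omega=\{(x,t)\in\mathbb R^n\times\mathbb R:t>\Psi(x)\}$ with $\Psi$ Lipschitz. We identify $\partial\Omega$ with $\mathbb R^n$. Let $A$ be a real, bounded, measurable, uniformly elliptic matrix, and put
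$$L=-\operatorname{div}(A\nabla),\qquad H=L+V .$$
We write $\langle f\rangle_E$ for the average of $f$ over $E$. A potential $V\ge0$, $V\not\equiv0$, belongs to $B_q$ if $\langle V^q\rangle_B^{1/q}\le C\langle V\rangle_B<\infty$ for all balls $B\subset\mathbb R^d$. For a ball $B$ of radius $\rho$, set
$$\psi(B)=\rho^{2-d}\int_BV,\qquad m(X)=\sup\{1/\rho:\psi(B(X,\rho))\ge1\},$$
with $\sup\emptyset=0$. If $q\ge d/2$, then $m$ is comparable to Shen's function $m(X,V)$.

### Previous results

- Shen [S1] solved the $L^p$ Neumann problem for $A=I$, $V\in B_\infty$ and $1<p\le2$.
- Tao and Wang [TW] relaxed the hypothesis to $V\in B_d$, and Tao [T] treated the regularity problem. Both papers also cover Hardy space data. Yang [Y] characterized solvability for $p>2$ by reverse Hölder estimates for solutions.
- Geng and Xu [GX] treated symmetric, $t$-independent, Dini continuous $A$ with $V\in B_\infty$. Their ranges are $1<p<2+\varepsilon$ for the regularity and Neumann problems, and $\frac32-\varepsilon<p<3+\varepsilon$ for $W^{1,p}$ estimates.
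- Morris and Turner [MT] and Dumont and Morris [DM] allow certain complex coefficients. They require the potential to be independent of $t$ and to lie in $B_q(\mathbb R^n)$ with $q\ge\max(n/2,2)$.

To my knowledge, $B_d$ was the weakest reverse Hölder condition known to suffice for potentials that depend on all variables, even for the Laplacian.

### Definitions

A *solution* of $Hu=0$ is a weak solution with $u\in W^{1,2}_{\rm loc}$ and $Vu^2\in L^1_{\rm loc}$. Put
$$\mathfrak a(u,\varphi)=\int_\Omega A\nabla u\cdot\nabla\varphi+Vu\varphi .$$
We write $\partial_\nu u=g$ if $\nabla u,Vu\in L^1_{\rm loc}(\overline\Omega)$ and $\mathfrak a(u,\varphi)=\int_{\mathbb R^n}g\varphi$ for all $\varphi\in{\rm Lip}_c(\overline\Omega)$.

The nontangential maximal function of $F$ is $F^*$. Its variant formed with $L^r$ averages over Whitney balls is $N_rF$. The $L^p$ norms of these functions are independent, up to constants, of the aperture and the Whitney parameters. The boundary value $u_0$ is the limit of the Whitney averages of $u$; see Lemma 2.

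Let
$$\mathcal Y=\{u\in L^{2d/(d-2)}(\Omega):\nabla u\in L^2\},\qquad \mathcal H=\{u\in\mathcal Y:V^{1/2}u\in L^2\},$$
and let $\mathcal Y_0,\mathcal H_0$ be the subspaces with zero trace. Let $\mathcal Ef,\mathcal E^*f\in\mathcal Y$ be the solutions for $L$ and $L^*$ with trace $f$. We use three properties of the operator *without* potential:

- $(\mathrm R_p)$: $\|N_2(\nabla\mathcal Ef)\|_p\le C\|\nabla f\|_p$ for $f\in{\rm Lip}_c(\mathbb R^n)$.
- $(\mathrm D^*_{p'})$: $\|(\mathcal E^*f)^*\|_{p'}\le C\|f\|_{p'}$ for $f\in{\rm Lip}_c(\mathbb R^n)$.
- $(\mathrm N_p)$: $\|N_2(\nabla w)\|_p\le C\|\partial_\nu w\|_p$ whenever $w\in\mathcal Y$, $Lw=0$ and $\partial_\nu w\in L^p$.

For symmetric $t$-independent $A$, all three hold for $1<p<2+\varepsilon$ [JK, KP]. See [AM, AA] for energy solutions in the half-space. For nonsymmetric $t$-independent $A$, the first two hold for $p$ near $1$ [HKMP, AM].

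The space of Dirichlet data is
$$\mathcal W^p=\{f:\ \nabla f,\ mf,\ f/(1+|x|)\in L^p(\mathbb R^n)\}.$$
The last condition is a normalization at infinity. It follows from $mf\in L^p$ when $q\ge d/2$.

### New results

Define
$$p_q=\begin{cases}2q-1,&1<q\le d/2,\\[2pt] \dfrac{q(d-1)}{d-q},&d/2\le q<d,\\[4pt] \infty,&q\ge d.\end{cases}$$

**Theorem A.** Let $V\in B_q$ with $q>1$. Let $1<p<\infty$, $p\le p_q$, and $r=\min(2,p_q)$. Assume $(\mathrm R_p)$ and $(\mathrm D^*_{p'})$.

1. For each $f\in\mathcal W^p$ there is a unique solution of $Hu=0$ in $\Omega$ with $N_r(\nabla u)\in L^p$ and $u_0=f$. It satisfies
$$\|N_r(\nabla u)\|_p\approx\|\nabla f\|_p+\|mf\|_p .$$
2. Assume also $(\mathrm N_p)$. For each $g\in L^p$ there is a unique solution with $N_r(\nabla u)\in L^p$, $u_0\in\mathcal W^p$ and $\partial_\nu u=g$. It satisfies
$$\|N_r(\nabla u)\|_p\approx\|g\|_p .$$
If $q\ge d/2$, the requirement $u_0\in\mathcal W^p$ is automatic.

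The constants depend on $V$ only through $q$ and its $B_q$ constant.

For the $W^{1,p}$ theory, put $\nabla_Vu=(\nabla u,V^{1/2}u)$ and consider
$$\mathfrak a(u,\varphi)=\int_\Omega\mathbf F\cdot\nabla_V\varphi\quad\text{for all test functions }\varphi. \tag{1.1}$$
In the Dirichlet case $u$ and $\varphi$ vanish on $\partial\Omega$. In the Neumann case they are unrestricted there. Fix one of the two cases.

We say that $L$ satisfies $(\mathrm{CZ}_s)$ on a ball $B$ centered in $\overline\Omega$ if
$$\langle|\nabla w|^s\rangle_{B\cap\Omega}^{1/s}\le C\langle|\nabla w|^2\rangle_{2B\cap\Omega}^{1/2}+C\langle|\Phi|^s\rangle_{2B\cap\Omega}^{1/s}$$
whenever $w\in W^{1,2}(2B\cap\Omega)$ and $\int_\Omega (A\nabla w-\Phi)\cdot\nabla\varphi=0$ for all test functions supported in $2B$. In the Dirichlet case we also require $w=0$ on $2B\cap\partial\Omega$.

**Theorem B.** Let $V\in B_q$ with $1<q<\infty$, and let $2<s\le2q$. Suppose that, for some $c_0>0$, both $L$ and $L^*$ satisfy $(\mathrm{CZ}_s)$ uniformly on the balls with $\psi(B)\le c_0$. Then for $s'<p<s$,
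$$\|\nabla u\|_{L^p(\Omega)}+\|V^{1/2}u\|_{L^p(\Omega)}\le C\|\mathbf F\|_{L^p(\Omega)}. \tag{1.2}$$
This holds for the solution $u\in\mathcal H$ of (1.1) when $\mathbf F\in L^2\cap L^p$. It also holds when $\mathbf F\in L^p$ and $u\in W^{1,p}(\Omega)$ satisfies (1.1) with $V^{1/2}u\in L^p_{\rm loc}(\overline\Omega)$.

**Theorem C (sharpness).** Let $\Omega=\mathbb R^d_+$, $A=I$ and $1<q<\infty$.

1. For each finite $p>p_q$ there are $V\in B_q$ and $f,g\in C_c^\infty(\mathbb R^n)$ with the following properties. The function $m$ is bounded. No solution with $u_0=f$ has $N_1(\nabla u)\in L^p$. The energy solution with $\partial_\nu u=g$ has $N_1(\nabla u)\notin L^p$.
2. For each finite $p>2q$ there is $V\in B_q$ for which (1.2) fails, under either boundary condition.

The Laplacian in the half-space satisfies the hypotheses of Theorems A and B for all exponents. So the failures in Theorem C are caused by the potential alone.

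**Corollary.** Let $V\in B_{3/2}$ and let $A$ be symmetric. There is $\varepsilon>0$ such that:

1. If $A$ is independent of $t$, both conclusions of Theorem A hold with $r=2$ for $1<p<2+\varepsilon$.
2. If $A$ is constant, or if $A\in{\rm VMO}$ and $\inf_X\psi(B(X,1))>0$, then (1.2) holds for $\frac32-\varepsilon<p<3+\varepsilon$.

In neither statement can $B_{3/2}$ be replaced by $B_q$ with $q<3/2$, in any dimension $d\ge3$.

*Proof.* By Gehring's lemma, $V\in B_q$ for some $q>3/2$. Then $p_q>2$ and $2q>3$, and part 1 follows from Theorem A.

For symmetric VMO coefficients, the $W^{1,s}$ estimate for $L$ holds on bounded Lipschitz domains for $2<s<3+\varepsilon$. This is due to Shen [S3] in the Dirichlet case and Geng [G] in the Neumann case. Its localized form is $(\mathrm{CZ}_s)$ on balls of bounded radius. For constant $A$ it holds on all balls by scaling. If $\inf_X\psi(B(X,1))>0$, then $\psi(B)\ge c\rho^2$ for radii $\rho\ge1$, so balls with $\psi(B)\le1$ have bounded radius. Thus Theorem B gives part 2.

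For $q<3/2$ we have $p_q<2$ and $2q<3$, so Theorem C gives optimality. ∎

**Comparison with [GX].** Part 1 replaces $B_\infty$ by $B_{3/2}$ and removes the Dini condition. For measurable $A$ the maximal function must be averaged. The pointwise version is recovered at the end of Section 5.

Part 2 includes Neumann data in the homogeneous Besov space $\dot B^{-1/p,p}$. Such data are absorbed into $\mathbf F$ by the trace and Hahn–Banach theorems. The same is true of $B^{-1/p,p}$ when $\inf_X\psi(B(X,1))>0$, because then $\|\varphi\|_{p'}\lesssim\|\nabla_V\varphi\|_{p'}$.

This lower bound on $\psi$ is not assumed in [GX, Theorem 1.1], where the constant is stated to depend only on $d$, $p$, ellipticity and the Lipschitz character. That dependence cannot hold for variable $A$. With $V\equiv1$, mollifying the coefficients would extend the $W^{1,3}$ estimate to Meyers' counterexample [Me], which is symmetric and can be taken independent of $t$. Some control of $A$ at the scales determined by $V$ is therefore needed for a uniform constant. The hypothesis of Theorem B provides it.

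**Method.** When $q<d/2$, the quantity $\psi$ need not increase with the scale, and there is no single critical radius. We use instead that each family $\{Q:\psi_Q\approx2^i\}$ of boundary cubes satisfies a Carleson packing condition (Lemma 5). This leads to one dyadic inequality (Proposition 6), which controls $Vu$ for both boundary problems.

We then treat $Lu=-Vu$ as a Poisson problem, following ideas of Mourgoglou, Poggi and Tolsa [MPT] and of Feneuil and Li [FL]. Lemma 1 adapts local estimates of Shen [S2] and of Auscher and Ben Ali [AB]. The exponent $2q$ appears in their work on $-\Delta+V$ in $\mathbb R^d$.

## 2. Local estimates

We use freely the De Giorgi–Nash–Moser theory for $L$, and the bound $C|X-Y|^{2-d}$ for its fundamental solution. We also use that a $B_q$ weight is doubling and lies in some Muckenhoupt class. The Hardy–Littlewood maximal operator is $M$.

**Flattening and reflection.** The map $(x,t)\mapsto(x,t+\Psi(x))$ is bi-Lipschitz with Jacobian $1$. It preserves our hypotheses; for Theorem B this follows by covering, after decreasing $c_0$. So we assume $\Omega=\mathbb R^d_+$.

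Extend $V$ evenly from $\Omega$. The extension lies in $B_q$. Extend $A$ by $A(x,-t)=JA(x,t)J$, where $J={\rm diag}(1,\dots,1,-1)$. Solutions of locally finite energy then extend evenly across boundary regions with zero Neumann data, and oddly across regions with zero Dirichlet data.

The letters $P,Q,R$ denote dyadic cubes in $\mathbb R^n$, and $\ell(Q)$ is the side length. Put
$$T_Q=Q\times(0,\ell(Q)),\qquad \psi_Q=\ell(Q)^{2-d}\int_{T_Q}V .$$
By doubling, $\psi_Q\approx\psi(B)$ if $B$ has radius $\approx\ell(Q)$ and lies within distance $C\ell(Q)$ of $T_Q$. We keep the function $m$ of the original domain. For a sufficiently large constant $\lambda$, doubling gives
$$\psi_Q\ge\lambda\ \Rightarrow\ m\ge\frac1{\ell(Q)}\text{ on }Q,\qquad\quad m(z)\le\sup\Big\{\frac2{\ell(Q)}:Q\ni z,\ \psi_Q\ge\frac1\lambda\Big\}. \tag{2.1}$$

**Lemma 1.** Let $B$ have radius $\rho$, let $\tau>1$, and let $Hu=0$ in $\tau B$. With constants depending on $\tau$:

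(a) $|u|$ is an $L$-subsolution, and $\sup_B|u|\lesssim_\sigma\langle|u|^\sigma\rangle_{\tau B}^{1/\sigma}$ for all $\sigma>0$.

(b) $\langle|\nabla_Vu|^2\rangle_B\lesssim\rho^{-2}\sup_{\tau B}u^2$, and $\int_BV|u|\lesssim\rho^{d-2}\min(1,\psi(B))\sup_{\tau B}|u|$.

(c) $\langle V\rangle_B\sup_Bu^2\lesssim\langle Vu^2\rangle_{\tau B}$.

(d) $\sup_B|u|\lesssim_k(1+\psi(B))^{-k}\sup_{\tau B}|u|$ for all $k>0$.

(e) If $\psi(B)\ge c>0$, then $\sup_B|u|\lesssim_c\rho\langle|\nabla u|\rangle_{\tau B}$.

*Proof.* Test with $\varphi u/\sqrt{u^2+\delta}$, where $\varphi\ge0$, and let $\delta\to0$. This gives Kato's inequality
$$\int A\nabla|u|\cdot\nabla\varphi+V|u|\varphi\le0 .$$
Part (a) follows from Moser's estimate. The first part of (b) is Caccioppoli's inequality. Combining it with Kato's inequality for a cutoff $\varphi$ gives the second part with the factor $1$. The bound with the factor $\psi(B)$ is trivial.

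Choose $a>1$ with $V\in A_a$. Hölder's inequality and the $A_a$ condition give
$$\langle|u|^{2/a}\rangle_{\tau B}^a\le\langle Vu^2\rangle_{\tau B}\langle V^{-1/(a-1)}\rangle_{\tau B}^{a-1}\lesssim\langle Vu^2\rangle_{\tau B}/\langle V\rangle_{B}.$$
So (c) follows from (a). Parts (b) and (c) give $\psi(B)\sup_Bu^2\lesssim\sup_{\tau B}u^2$. Iterating over intermediate balls gives (d).

For (e), put $K=\sup_B|u|$ and $K'=\rho\langle|\nabla u|\rangle_{\tau B}$. By (a) and Poincaré's inequality, $\sup_{\tau^{1/2}B}|u|\lesssim K+K'$. Let $\eta$ be a cutoff supported in $\tau^{1/2}B$ and equal to $1$ on $\tau^{1/4}B$. Testing with $u\eta$ gives $\int Vu^2\eta\lesssim\int|\nabla u||u||\nabla\eta|$. By (c), $\psi(B)K^2\lesssim(K+K')K'$. Hence $K\lesssim K'$. ∎

From now on we take
$$B_{z,t}=B((z,t),t/8),\qquad N_rF(z)=\sup_{t>0}\langle|F|^r\rangle_{B_{z,t}}^{1/r},\qquad [u](z,t)=\langle u\rangle_{B_{z,t}} .$$
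Let $\chi_\delta(t)$ be a cutoff that vanishes for $t<\delta$, equals $1$ for $t>2\delta$, and satisfies $|\chi_\delta'|\lesssim1/\delta$. Let $\zeta_\rho$ be a standard cutoff equal to $1$ on $B(0,\rho)$ and supported in $B(0,2\rho)$.

**Lemma 2.** Let $u\in W^{1,1}_{\rm loc}(\Omega)$ and $N=N_1(\nabla u)\in L^p$. Then $u_0(z)=\lim_{t\to0}[u](z,t)$ exists a.e., and
$$|\nabla_{z,t}[u](z,t)|\lesssim N(z),\qquad\langle|u-u_0(z)|\rangle_{B_{z,t}}\lesssim tN(z),\qquad|\nabla u_0|\lesssim N. \tag{2.2}$$
If $Hu=0$, then $m|u_0|\lesssim N$. If also $Vu\in L^1_{\rm loc}(\overline\Omega)$, then $\partial_\nu u$ exists and $|\partial_\nu u|\lesssim N$.

*Proof.* The function $[u](z,t)$ is the average of $u((z,t)+tY/8)$ over $|Y|<1$. Differentiating gives the first bound. The existence of $u_0$ and the other two bounds follow by integration in $t$ and Poincaré's inequality. For $u\in\mathcal Y$, the function $u_0$ is the Sobolev trace.

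Suppose $Hu=0$, $z\in Q$ and $\psi_Q\ge1/\lambda$. Lemma 1(e) on $\frac12B_{z,\ell(Q)}$, together with (2.2), gives $|u_0(z)|\lesssim\ell(Q)N(z)$. By (2.1), $m|u_0|\lesssim N$.

Fubini's theorem shows that $\nabla u\in L^1_{\rm loc}(\overline\Omega)$. For $\varphi\in{\rm Lip}_c(\overline\Omega)$ we have $\mathfrak a(u,\varphi)=\mathfrak a(u,(1-\chi_\delta)\varphi)$. Therefore
$$|\mathfrak a(u,\varphi)|\lesssim\limsup_{\delta\to0}\frac1\delta\int_{\delta<t<2\delta}|\nabla u||\varphi|\lesssim\int_{\mathbb R^n}N|\varphi(\cdot,0)| ,$$
which proves the last assertion. ∎

**Exponents for Theorem A.** We may assume $q<\infty$. By Gehring's lemma we may increase $q$ slightly, keeping $p$ and $r$ fixed, so that $p,r<p_q$. Until the end of Section 5, fix $s$ and $\theta$ with
$$\max(p,q,r)<s<p_q,\qquad\theta=\begin{cases}q/s,&q\le d/2,\\1,&q>d/2.\end{cases}$$
Then $\frac12<\theta\le1$ and $\theta s\ge q$.

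**Lemma 3.** If $B$ has radius $\rho$ and $Hu=0$ in $4B$, then
$$\rho\,\langle|\nabla u|^r\rangle_B^{1/r}\lesssim\inf_{c\in\mathbb R}\langle|u-c|\rangle_{2B}+\min(1,\psi(B))^\theta\sup_{4B}|u| .$$

*Proof.* We may assume $r=\min(2,s)$, $\rho=1$ and $\sup_{4B}|u|=1/2$. Write $\psi=\psi(B)$. If $\psi\ge1$, use Lemma 1(b). So assume $\psi<1$.

Let $y\in W_0^{1,2}(2B)$ satisfy $L(u-y)=0$. Then $Ly=-Vu$, and $|y|\le1$ by the maximum principle. Interior estimates for $u-y$ and Poincaré's inequality give
$$\|\nabla(u-y)\|_{L^2(B)}\lesssim\|u-c\|_{L^1(2B)}+\|\nabla y\|_{L^r(2B)} .$$
It remains to show $\|\nabla y\|_r\lesssim\psi^\theta$. Note that $\|Vu\|_{L^q(2B)}\lesssim\psi$. If $q\ge2d/(d+2)$, the energy estimate gives $\|\nabla y\|_2\lesssim\psi$, which suffices.

Otherwise $q<\min(2,d/2)$ and $q\le r\le2$. Test with $y(y^2+\delta)^{(q-2)/2}$ and let $\delta\to0$ to obtain
$$I:=\int_{\{y\ne0\}}|\nabla y|^2|y|^{q-2}\lesssim\psi\|y\|_q^{q-1}.$$
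By the Poincaré and Hölder inequalities, $\|y\|_q\lesssim\|\nabla y\|_q\le I^{1/2}\|y\|_q^{1-q/2}$. Hence $\|y\|_q^q\lesssim I\lesssim\psi^q$.

Considering separately $|\nabla y|\le|y|$ and $|\nabla y|>|y|$, and using $|y|\le1$, we find
$$|\nabla y|^r\le|y|^q+|\nabla y|^2|y|^{q-2}\quad\text{on }\{y\neq0\}.$$
Thus $\|\nabla y\|_r\lesssim\psi^{q/r}\le\psi^{q/s}=\psi^\theta$. ∎

## 3. The dyadic inequality

Set
$$\omega_Q=\frac{\min(1,\psi_Q)^\theta}{\ell(Q)} .$$
The restriction $s<p_q$ comes from the next lemma.

**Lemma 4.** For every $P$,
$$\Big\|\sum_{Q\subset P}\omega_Q\mathbf 1_Q\Big\|_s\lesssim|P|^{1/s}\,\frac{\psi_P^\theta}{\ell(P)} .$$

*Proof.* By scaling, assume $\ell(P)=1$. Put $a_Q=\int_{T_Q}V^q$, and consider the cubes $Q\subset P$ of a fixed side length $\ell$. Hölder's inequality gives $\psi_Q\le\ell^{2-d/q}a_Q^{1/q}$. The $B_q$ condition gives $\sum a_Q\le\int_{T_P}V^q\lesssim\psi_P^q$. Since $\theta s\ge q$,
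$$\sum_{Q\subset P,\ \ell(Q)=\ell}|Q|\,\omega_Q^s\le\ell^\kappa\sum a_Q^{\theta s/q}\lesssim\ell^\kappa\psi_P^{\theta s},\qquad\kappa=n-s+\theta s\Big(2-\frac dq\Big).$$
If $q\le d/2$, then $\kappa=2q-1-s$. If $q>d/2$, then $\kappa=n-s(d/q-1)$. In both cases $\kappa>0$. Take $s$-th roots and sum over $\ell=2^{-j}$, $j\ge0$. ∎

By (2.1), $m\lesssim\sum_Q\omega_Q\mathbf 1_Q$. The cubes with $\ell(Q)\ge1$ contribute at most $2$ to this sum. Hence $m\in L^s_{\rm loc}(\mathbb R^n)$.

**Lemma 5.** For $i\in\mathbb Z$, let $\mathcal F_i=\{P:2^i\le\psi_P<2^{i+1}\}$. For every measurable $F\ge0$,
$$\sum_{P\in\mathcal F_i}|P|\inf_PF\le4\int_{\mathbb R^n}F .$$

*Proof.* We have $|Q|\psi_Q=\ell(Q)\int_{T_Q}V$. The boxes $T_Q$ of one generation are disjoint, so
$$\sum_{Q\subset P}|Q|\psi_Q\le\sum_{j\ge0}2^{-j}\ell(P)\int_{T_P}V=2|P|\psi_P .$$
For $P\in\mathcal F_i$ it follows that $\sum_{Q\in\mathcal F_i,\,Q\subset P}|Q|\le4|P|$.

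Consider a finite family of cubes of $\mathcal F_i$ contained in $\{F>\alpha\}$. Applying the last bound to its maximal cubes shows that the sum of the measures of its cubes is at most $4|\{F>\alpha\}|$. Exhaust by finite families and integrate in $\alpha$. ∎

For $G\ge0$ on $\mathbb R^n$, define
$$I_QG=\sum_{P\supset Q}\frac{\ell(P)}{(1+\psi_P)^2}\,\langle G\rangle_{3P}.$$

**Proposition 6.** For $1<p<s$,
$$\Big\|\sum_Q\omega_Q\,(I_QG)\,\mathbf 1_Q\Big\|_p\lesssim\|G\|_p .$$

*Proof.* Integrate against $\phi\ge0$ with $\|\phi\|_{p'}=1$, and interchange the sums. By Hölder's inequality and Lemma 4, the result is at most a constant times
$$\sum_P\frac{\psi_P^\theta}{(1+\psi_P)^2}\,|P|\,\langle G\rangle_{3P}\,\langle\phi^{s'}\rangle_P^{1/s'} .$$
On $\mathcal F_i$ the first factor is $\lesssim2^{-|i|/2}$. By Lemma 5, the sum is bounded by a constant times
$$\sum_{i\in\mathbb Z}2^{-|i|/2}\int MG\cdot M(\phi^{s'})^{1/s'}\lesssim\|G\|_p ,$$
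because $p>1$ and $p'>s'$. ∎

## 4. A priori estimates

The Lax–Milgram lemma provides solutions $u\in\mathcal H$ of two types.

- **Type D.** Here $u_0=f\in{\rm Lip}_c$ and $\mathfrak a(u,\varphi)=0$ for all $\varphi\in\mathcal H_0$. Put $\Lambda=\|\nabla f\|_p+\|mf\|_p$.
- **Type N.** Here $\mathfrak a(u,\varphi)=\int g\varphi_0$ for all $\varphi\in\mathcal H$, with $g\in L_c^\infty$. Put $\Lambda=\|g\|_p$. For this type we assume $(\mathrm N_p)$.

Define
$$W_Q=2Q\times\big(\tfrac14\ell(Q),2\ell(Q)\big),\qquad U_Q=\sup_{W_Q}|u|,\qquad S=\sum_Q\omega_QU_Q\mathbf 1_Q .$$
If $z\in Q$ and $\ell(Q)/2<t\le\ell(Q)$, then $4B_{z,t}\subset W_Q$.

**Lemma 7.** For both types, $\|S\|_p\lesssim\Lambda$.

*Proof.* By Proposition 6, it suffices to find $G\ge0$ with $\|G\|_p\lesssim\Lambda$ and $U_Q\lesssim I_QG$ for all $Q$.

*Type N.* Let $F\in\mathcal Y$ solve $LF=0$ with Neumann data $|g|$. Then $F\ge0$, so $(\pm u-F)_+\in\mathcal H$. Testing both equations with this function gives $|u|\le F$. The fundamental solution of the reflected operator then gives
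$$|u(X)|\lesssim\int_{\mathbb R^n}|X-(y,0)|^{2-d}|g(y)|\,dy. \tag{4.1}$$

Let $Q=P_0\subset P_1\subset\cdots$ be the ancestors of $Q$. Write $g$ as the finite sum of $g_0=g\mathbf 1_{3P_0}$ and $g_j=g\mathbf 1_{3P_j\setminus3P_{j-1}}$, $j\ge1$. Let $u^{(j)}$ be the corresponding solutions, extended evenly.

Each $X\in W_Q$ is at distance at least $\ell(P_j)/4$ from $\operatorname{supp}g_j\times\{0\}$. So $Hu^{(j)}=0$ in $B(X,\ell(P_j)/8)$, and (4.1) gives $|u^{(j)}|\lesssim\ell(P_j)\langle|g|\rangle_{3P_j}$ there. Lemma 1(d) improves this by the factor $(1+\psi_{P_j})^{-2}$ on the concentric ball of half the radius. Summing in $j$ gives $U_Q\lesssim I_Q|g|$.

*Type D.* Let $F=\mathcal E|f|$. The same comparison gives $|u|\le F$. Put
$$G=N_2(\nabla F)+m|f|,\qquad F_Q=\big\langle[F](\cdot,\ell(Q))\big\rangle_Q .$$
By $(\mathrm R_p)$, $\|G\|_p\lesssim\Lambda$. We use four facts.

1. $U_Q\lesssim(1+\psi_Q)^{-2}F_Q$, by Lemma 1(d) and Harnack's inequality for $F$.
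2. If $\widehat P$ is the parent of $P$, then $|F_P-F_{\widehat P}|\lesssim\ell(\widehat P)\langle G\rangle_{\widehat P}$, by (2.2) and Poincaré's inequality.
3. If $\psi_P\ge\lambda$, then $F_P\lesssim\ell(P)\langle G\rangle_P$, by (2.1) and (2.2).
4. $F_P\to0$ as $\ell(P)\to\infty$, because $F\in L^{2d/(d-2)}$.

If $\psi_Q\ge\lambda$, facts 1 and 3 give $U_Q\lesssim I_QG$. Otherwise, let $R$ be the smallest ancestor of $Q$ with $\psi_R\ge\lambda$. By doubling, $\psi_P\lesssim1$ for all $P$ with $Q\subset P\subset R$. Telescoping gives
$$U_Q\lesssim F_Q\lesssim\sum_{Q\subset P\subset R}\ell(P)\langle G\rangle_P\lesssim I_QG .$$
If there is no such $R$, telescope over all ancestors and use fact 4. ∎

**Lemma 8.** For both types, $\|N_r(\nabla u)\|_p\lesssim\Lambda$.

*Proof.* **Step 1: moving $V|u|$ to the boundary.** The sets $Q\times(\ell(Q)/2,\ell(Q)]$ partition $\Omega$. By Lemma 1(b) and $\theta\le1$, the integral of $V|u|$ over such a set is $\lesssim|Q|\omega_QU_Q$. Hence, for any continuous $\phi$ on $\Omega$ and any $P$,
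$$\int_\Omega V|u||\phi|\lesssim\int_{\mathbb R^n}S\,\phi^*,\qquad\int_{T_P}V|u|\lesssim\int_PS. \tag{4.2}$$
By $(\mathrm D^*_{p'})$ and Lemma 7, the positive functional $\varphi\mapsto\int V|u|\,\mathcal E^*\varphi$ is bounded on $L^{p'}$. So there is $h\ge0$ with
$$\|h\|_p\lesssim\Lambda,\qquad\int_\Omega V|u|\,\mathcal E^*\varphi=\int_{\mathbb R^n}h\varphi\quad(\varphi\in{\rm Lip}_c). \tag{4.3}$$

Any bounded $\gamma\in\mathcal Y$ with $Vu\gamma\in L^1$ may be used as a test function for $u$, provided it has zero trace in type D. Indeed, $\zeta_\rho\gamma\in\mathcal H$ and $\nabla(\zeta_\rho\gamma)\to\nabla\gamma$ in $L^2$ as $\rho\to\infty$.

Write $u=w+v$, where $w=\mathcal Eu_0$ and $v\in\mathcal Y_0$.

**Step 2: $\|N_2(\nabla w)\|_p\lesssim\Lambda$.** In type D this is $(\mathrm R_p)$. In type N, for $\varphi\in{\rm Lip}_c(\overline\Omega)$,
$$\int A\nabla w\cdot\nabla\varphi=\int A\nabla w\cdot\nabla\mathcal E^*\varphi_0=\int A\nabla u\cdot\nabla\mathcal E^*\varphi_0=\int g\varphi_0-\int Vu\,\mathcal E^*\varphi_0 .$$
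By (4.3), $|\partial_\nu w|\le|g|+h$. Now apply $(\mathrm N_p)$.

**Step 3: $\langle|v|\rangle_{2B_{z,t}}\lesssim t\,Mh(z)$.** Put $B=2B_{z,t}$. Let $\gamma\in\mathcal Y_0$ solve $L^*\gamma=|B|^{-1}\mathbf 1_B\operatorname{sgn}v$. The Green function bound gives $|\gamma|\lesssim t^{2-d}$.

Choose a Lipschitz function $0\le\varphi\le1$ on $\mathbb R^n$ that equals $1$ on $\{|x-z|\le t\}$ and is supported in $\{|x-z|\le2t\}$. Boundary Hölder continuity and Harnack's inequality give $\mathcal E^*\varphi\gtrsim1$ on $B$. By the maximum principle, $|\gamma|\lesssim t^{2-d}\mathcal E^*\varphi$ in all of $\Omega$. Therefore
$$\langle|v|\rangle_B=\int A\nabla v\cdot\nabla\gamma=\int A\nabla u\cdot\nabla\gamma=-\int Vu\gamma\lesssim t^{2-d}\int h\varphi\lesssim t\,Mh(z).$$

**Step 4.** Apply Lemma 3 on $B_{z,t}$ with $c=\langle w\rangle_{2B_{z,t}}$, and take the supremum over $t$:
$$N_r(\nabla u)(z)\lesssim\sup_{t>0}\langle|\nabla w|\rangle_{2B_{z,t}}+Mh(z)+S(z).$$
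Each term on the right has $L^p$ norm $\lesssim\Lambda$. ∎

## 5. Proof of Theorem A

**The normalization.** If $q>d/2$, Hölder's inequality and the $B_q$ condition give
$$\psi(B(0,\rho))\gtrsim\rho^{2-d/q}\,\psi(B(0,1))\qquad(\rho\ge1). \tag{5.1}$$
Hence $m(z)\ge c_V/(1+|z|)$. With Lemma 2, this proves the last assertion of part 2. (If originally $q=d/2$, we have already increased $q$.)

If $q\le d/2$, then $p<n$ and Hardy's inequality applies. In both cases, the trace $f\in L^{2n/(n-1)}$ of any function in $\mathcal Y$ satisfies
$$\|f/(1+|x|)\|_p\le C_V\big(\|\nabla f\|_p+\|mf\|_p\big). \tag{5.2}$$
The constant $C_V$ is used only qualitatively.

Since $m\in L^p_{\rm loc}$, cutting off, truncating and mollifying shows that ${\rm Lip}_c$ is dense in $\mathcal W^p$.

**Existence.** Approximate $f$ in $\mathcal W^p$ by functions in ${\rm Lip}_c$, or $g$ in $L^p$ by functions in $L_c^\infty$. Let $u_j$, $j\ge1$, be the corresponding solutions from Section 4.

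By Lemma 8, $\|N_r(\nabla(u_j-u_k))\|_p\to0$. By Lemma 2 and (5.2), the traces are Cauchy in $\mathcal W^p$. By (2.2), the sequence $u_j$ is Cauchy in $L^1_{\rm loc}(\Omega)$. By Lemma 1, it converges in $L^\infty_{\rm loc}\cap W^{1,2}_{\rm loc}$ to a solution $u$.

Fatou's lemma gives $\|N_r(\nabla(u-u_j))\|_p\to0$. By (2.2), the traces converge to $u_0$. Moreover, $\nabla u_j\to\nabla u$ and $Vu_j\to Vu$ in $L^1_{\rm loc}(\overline\Omega)$; the second convergence follows from (4.2) and Lemma 7. So $u$ has the required boundary data and satisfies the upper bound. The lower bounds follow from Lemma 2.

**Uniqueness in part 1.** Suppose $Hu=0$, $N=N_1(\nabla u)\in L^p$ and $u_0=0$. Put $w=|u|$ and $w_k=\min(w,k)$. By (2.2) and Lemma 1(a), $w(z,t)\lesssim tN(z)$ a.e.

Let $\beta\ge0$ and $\eta\in C_c^\infty(\Omega)$. Test the subsolution $w$ with $\eta^2w^{p-1}w_k^\beta$, first replacing $w$ by $w+\delta$ and then letting $\delta\to0$. With Sobolev's inequality, this gives
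$$\|\eta\,w^{p/2}w_k^{\beta/2}\|_{L^{2d/(d-2)}(\Omega)}^2\le C(1+\beta)^2\int_\Omega|\nabla\eta|^2w^pw_k^\beta .$$
This inequality extends to $\eta\in C_c^\infty(\mathbb R^d)$. To see this, apply it to $\eta\chi_\delta$. The additional term is at most a constant times
$$k^\beta\delta^{-2}\int_{t<2\delta}w^p\lesssim k^\beta\delta^{p-1}\|N\|_p^p,$$
which tends to $0$ with $\delta$. Let $k\to\infty$ and run Moser's iteration. The result is
$$\sup_{B(0,\rho)\cap\Omega}|u|\lesssim\langle|u|^p\rangle_{B(0,2\rho)\cap\Omega}^{1/p}\lesssim\rho^{1-n/p}\|N\|_p. \tag{5.3}$$
If $p<n$, letting $\rho\to\infty$ gives $u=0$.

If $p\ge n$, then $p\ge2$ and $q>d/2$. Caccioppoli's inequality with the cutoffs $\zeta_\rho\chi_\delta$ shows that $\zeta_\rho u\in\mathcal H_0$. So the odd extension of $u$ is a solution in $\mathbb R^d$. It has polynomial growth by (5.3). Lemma 1(d) with $k$ large, together with (5.1), gives $u=0$.

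**Uniqueness in part 2.** Suppose $Hu=0$, $N_r(\nabla u)\in L^p$, $u_0\in\mathcal W^p$ and $\partial_\nu u=0$. By part 1, $u$ is the limit, in the sense above, of solutions $u_j\in\mathcal H$ of type D. Lemma 2 applied to $u_j-u$ shows that $g_j=\partial_\nu u_j\to0$ in $L^p$.

Fix $\phi\in L_c^\infty(\Omega)$. Let $\gamma\in\mathcal H$ satisfy $\mathfrak a(\varphi,\gamma)=\int\phi\varphi$ for all $\varphi\in\mathcal H$. Comparison with $L^*$, as in (4.1), shows that $\gamma$ is bounded. If $u_g$ is the solution of type N with data $g\in L_c^\infty$, then Lemmas 2 and 8 and (5.2) give
$$\Big|\int g\gamma_0\Big|=\Big|\int\phi\,u_g\Big|\le C_{\phi,V}\|g\|_p .$$
Thus $\gamma_0\in L^{p'}$.

Test the identity $\partial_\nu u_j=g_j$ with mollifications of $\zeta_\rho\gamma$ and pass to the limit. This gives
$$\int\phi\,u_j=\mathfrak a(u_j,\gamma)=\int g_j\gamma_0\longrightarrow0 .$$
Since $\phi$ is arbitrary, $u=0$. ∎

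**Remark (the pointwise maximal function).** Suppose in addition that $V\in B_d$. Suppose also, in the original coordinates, that $A$ is constant, or that $A$ has Dini mean oscillation and $\inf_X\psi(B(X,1))>0$. Then $N_2(\nabla u)$ may be replaced by $(\nabla u)^*$ in Theorem A, with constants depending also on these data.

Indeed, we may take $q>d$, so that $\theta=1$. Let $X$ lie in the Whitney region of $Q$, and let $b=B(X,\rho)$. Here $\rho=c\,\ell(Q)$ for constant $A$, and $\rho=\min(c\,\ell(Q),1)$ otherwise, with $c$ small. The interior gradient estimate [DK] gives
$$|\nabla u(X)|\lesssim\langle|\nabla u|^2\rangle_b^{1/2}+\rho^{-1}\psi(b)\sup_{2b}|u| .$$
If $\rho=1$, Caccioppoli's inequality bounds the first term by the second. Otherwise the first term is a Whitney average. Since $q>d$, we have $\psi(b)/\rho\lesssim\psi_Q/\ell(Q)$. By Lemma 1(d), the second term is $\lesssim\omega_QU_Q$. Lemmas 7 and 8 and Fatou's lemma now give the claim.

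## 6. Proof of Theorem B

Let $u\in\mathcal H$ solve (1.1) with $\mathbf F\in L^2$. Let $B$ be a ball of radius $\rho$ centered in $\overline\Omega$, and suppose $\mathbf F=0$ on $12B\cap\Omega$. After reflection, $Hu=0$ in $12B$. We claim that
$$\langle|\nabla_Vu|^s\rangle_{B\cap\Omega}^{1/s}\lesssim\langle|\nabla_Vu|^2\rangle_{12B\cap\Omega}^{1/2}. \tag{6.1}$$
Put $K=\sup_{11B}|u|$. By Lemma 1(c), $K\langle V\rangle_B^{1/2}$ is bounded by a constant times the right side of (6.1). Since $s/2\le q$, this controls the component $V^{1/2}u$. It remains to estimate $\nabla u$.

**Case 1: $\psi(B)\le c_0$.** Put $K_B=\sup_{5B}|u|$ and $\mu=Vu\mathbf 1_{2B\cap\Omega}$. Lemma 1(b) gives
$$\int_{B(X,\delta)}|\mu|\lesssim K_B\,\delta^{d-2}\qquad\text{for all }X\in\mathbb R^d,\ \delta>0 .$$
For $\delta\le\rho$ the lemma is applied on $B(X,\delta)$, and for $\delta>\rho$ it is applied on $2B$.

Let $\Phi_0=\nabla\Delta^{-1}\mu$ in $\mathbb R^d$. Following Hedberg [H], split the integral defining $\Phi_0$ at distance $\delta$. This gives $|\Phi_0|\lesssim\delta M\mu+K_B/\delta$. Optimizing in $\delta$ gives $|\Phi_0|^2\lesssim K_BM\mu$. Since $1<s/2\le q$,
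$$\|\Phi_0\|_s\lesssim K_B\langle V\rangle_B^{1/2}|B|^{1/s}.$$

Put $\Phi(X)=\Phi_0(X)+J\Phi_0(JX)$. Extending test functions evenly shows that
$$\int_\Omega A\nabla u\cdot\nabla\varphi=-\int\mu\varphi=\int_\Omega\Phi\cdot\nabla\varphi$$
for test functions supported in $2B$. Hence $(\mathrm{CZ}_s)$ gives
$$\langle|\nabla u|^s\rangle_{B\cap\Omega}^{1/s}\lesssim\langle|\nabla u|^2\rangle_{2B\cap\Omega}^{1/2}+\langle V\rangle_B^{1/2}\sup_{5B}|u|. \tag{6.2}$$
This proves (6.1) in Case 1. The proof of (6.2) used the equation only in $5B$.

**Case 2: $\psi(B)>c_0$.** For a.e. $X\in B\cap\Omega$, we have $\psi(B(X,\delta))\to0$ as $\delta\to0$, whereas $\psi(B(X,2\rho))>2^{2-d}c_0$. So $X$ is the center of a ball $b$ of radius at most $2\rho$ with $\psi(b)=2^{2-d}c_0$. Note that $5b\subset11B$.

By Lemma 1(b), $\langle|\nabla u|^2\rangle_{2b}\lesssim K^2\langle V\rangle_b$. Applying (6.2) to $b$ and then Jensen's inequality gives
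$$\int_{b\cap\Omega}|\nabla u|^s\lesssim K^s\int_bV^{s/2}.$$
Sum over a Besicovitch subfamily of these balls:
$$\int_{B\cap\Omega}|\nabla u|^s\lesssim K^s\int_{3B}V^{s/2}\lesssim K^s\langle V\rangle_B^{s/2}|B| .$$
This proves (6.1) in Case 2.

**The global estimate.** We use the following consequence of [S3, Theorem 3.1]. Let $T$ be sublinear and bounded on $L^2(\mathbb R^d)$, and let $\alpha_2>\alpha_1>1$. Suppose that
$$\langle|TF|^s\rangle_B^{1/s}\le C\langle|TF|^2\rangle_{\alpha_1B}^{1/2}$$
for every ball $B$ and every $F\in L_c^\infty$ vanishing on $\alpha_2B$. Then $T$ is bounded on $L^p$ for $2<p<s$.

Take $T\mathbf F=|\nabla_Vu|\mathbf 1_\Omega$, which is bounded on $L^2$ by the energy estimate. A ball that meets $\Omega$ lies in a ball of twice the radius centered in $\Omega$. So (6.1) verifies the hypothesis with $\alpha_1=25$ and $\alpha_2=26$. This proves (1.2) for energy solutions when $2\le p<s$. Applying the result to $L^*+V$ and dualizing gives the range $s'<p<2$.

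**Solutions in $W^{1,p}$.** Let $u$ be as in the last sentence of the theorem. Let $v$ be the energy solution of the adjoint problem with data $\mathbf G\in L_c^\infty$. Then $\|\nabla_Vv\|_{p'}\lesssim\|\mathbf G\|_{p'}$.

Moreover, $\|v\nabla\zeta_\rho\|_{p'}\to0$ as $\rho\to\infty$. For $p'<d$ this follows from Hardy's inequality. For $p'\ge d$ it follows from the bound $|v(X)|\le C|X|^{-(d-2)/2}$ for large $|X|$, which is given by Lemma 1(a).

Since $p,p'<2q$, truncation and mollification show that $\zeta_\rho v$ and $\zeta_\rho u$ are admissible test functions for $u$ and $v$, respectively. Now
$$\mathfrak a(u,\zeta_\rho v)-\mathfrak a(\zeta_\rho u,v)=\int_\Omega vA\nabla u\cdot\nabla\zeta_\rho-uA\nabla\zeta_\rho\cdot\nabla v\longrightarrow0 .$$
Hence $\int\mathbf G\cdot\nabla_Vu=\int\mathbf F\cdot\nabla_Vv$, and (1.2) follows by duality. ∎

## 7. Proof of Theorem C

**Part 1.** Here $q<d$. Put $\kappa=\min(2q,d)$, so that $p_q=(\kappa-1)/(\kappa/q-1)$. Since $p>p_q$, we can choose $a$ with
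$$1<a<\kappa/q\le2,\qquad(a-1)p>\kappa-1 .$$
Let $E\subset\partial\Omega$ be a compact Ahlfors regular set of dimension $d-\kappa$. We take a point if $\kappa=d$, and a self-similar Cantor set otherwise. Define
$$V(X)=\operatorname{dist}(X,E)^{-a}.$$

For a ball $B$ of radius $\rho$ and $0<\delta\le\rho$, Ahlfors regularity gives
$$|\{X\in B:\operatorname{dist}(X,E)<\delta\}|\lesssim(\delta/\rho)^\kappa|B| .$$
Since $aq<\kappa$, it follows that $\langle V^q\rangle_B^{1/q}\lesssim\rho^{-a}$. If $2B$ meets $E$, then $V\ge(3\rho)^{-a}$ on $B$. Otherwise $V$ is comparable to a constant on $B$. Thus $V\in B_q$.

We also have $\psi(B)\lesssim\rho^{2-a}$ with $a<2$. So $m$ is bounded and $V$ belongs to the Kato class.

Suppose $-\Delta u+Vu=0$ in $\Omega$ and $N=N_1(\nabla u)\in L^p$. If $\operatorname{dist}(z,E)<t\le1$, then $V\approx t^{-a}$ on $B_{z,t}$. Testing with a cutoff $\eta$ adapted to $B_{z,t}$ gives $|\int Vu\eta|\lesssim t^{d-1}N(z)$. With (2.2), this yields
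$$t^{1-a}|u_0(z)|\lesssim(1+t^{2-a})N(z)\lesssim N(z).$$
The set $\{z\in\mathbb R^n:\operatorname{dist}(z,E)<t\}$ has measure $\gtrsim t^{\kappa-1}$. If $|u_0|\ge c>0$ near $E$, we obtain
$$\|N\|_p^p\gtrsim t^{\kappa-1-(a-1)p}\longrightarrow\infty\qquad(t\to0),$$
a contradiction.

For the regularity problem, take $f\in C_c^\infty$ equal to $1$ near $E$.

For the Neumann problem, take $0\le g\in C_c^\infty$, $g\not\equiv0$, supported away from $E$. The energy solution is nonnegative and nonzero. Its even extension solves the equation in the connected set $\mathbb R^d\setminus(\operatorname{supp}g\times\{0\})$. Harnack's inequality for Kato class potentials [CFG] gives $u\ge c>0$ near $E$. Hence $N_1(\nabla u)\notin L^p$.

**Part 2.** Choose $a$ with $2/p\le a<1/q$, and let $V=|x_1|^{-a}\in B_q$. Take a nonzero function $u=\phi(x_1)\chi(x_2,\dots,x_n,t)\in C_c^\infty(\Omega)$ with
$$\phi(0)=1,\qquad\int_{\mathbb R}|y|^{-a}\phi(y)\,dy=0 .$$
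The function $\Phi=\chi\int_{-\infty}^{x_1}|y|^{-a}\phi(y)\,dy$ is bounded and compactly supported in $\Omega$, and $\partial_1\Phi=Vu$. So $u$ solves (1.1), under either boundary condition, with $\mathbf F=(\nabla u-\Phi e_1,0)\in L_c^\infty$. However, $V^{1/2}u\notin L^p$, because $ap/2\ge1$. ∎
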